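# Positive Energy for Non-Supersymmetric AdS Vacua with Flux-Changing Membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-supersymmetric $AdS_4$ vacua of massive IIA theory obtained from supersymmetric ones by reversing the four-form flux, the Type 2) vacua of Narayan and Trivedi. We work in the classical four-dimensional effective theory with standard boundary conditions. For any Calabi-Yau orientifold with $h^{2,1}=0$, we prove that a Type 2) vacuum without space-filling D6-branes is the unique state of lowest energy. The competing configurations may contain any number of membranes with arbitrary D2, D4, D6, D8 and NS5 charge, subject to the BPS bounds on their tensions. No thin wall approximation, probe approximation or symmetry is assumed. The proof uses one explicit function, defined in all flux sectors at once, which acts as a superpotential in each sector and jumps by at most half the tension across every membrane. For $h^{2,1}>0$ we obtain the same conclusion for all membranes without D8 charge.

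## 1. Introduction

A supersymmetric AdS vacuum is protected from decay by a positive energy theorem. Without supersymmetry there is no general protection, and any non-zero decay rate is fatal for a dual conformal field theory [3]. It has been conjectured that every non-supersymmetric AdS flux vacuum does decay [4].

The IIA compactifications of [2] provide a sharp test. Reversing the sign of the four-form flux in a supersymmetric vacuum gives a perturbatively stable non-supersymmetric one. These vacua are called Type 2) in [1], and are also known as skew-whiffed or A1-S1$-$ vacua. Narayan and Trivedi [1] showed that their decays through D2, D4 and D6-branes are at best marginal. That analysis used the thin wall approximation [5] and worked to leading order in the flux jump. It left open whether backreaction tips the marginal cases, and it could not treat D8 and NS5-branes, which move the moduli by an amount of order one.

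In this paper we settle these questions in the classical four-dimensional theory, which is defined in §2. Our main result is the following.

> **Theorem.** Consider a Type 2) vacuum without space-filling D6-branes on a Calabi-Yau orientifold with $h^{2,1}=0$. Impose standard boundary conditions, and allow any finite number of membranes with any D2, D4, D6, D8 and NS5 charges. Then all regular initial data asymptotic to the vacuum have energy $E\ge0$, and $E=0$ only for the vacuum itself. Moreover, there is no non-trivial regular $O(4)$ symmetric bounce.

Tunneling conserves energy, so there is no regular configuration into which the vacuum can tunnel. The theorem covers the $T^6/(Z_3\times Z_3)$ model of [1,2], with all blow-up modes and axions. For $h^{2,1}>0$ we prove the same statement for all membranes without D8 charge. We also prove it for all D-brane membranes, D8 included, under an explicit condition on the complex structure moduli.

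The strategy is to find a real function $P$ of the moduli and the fluxes which equals the inverse AdS radius at the vacuum and obeys
$$
V\ \ge\ 2|dP|^2-3P^2,\qquad T\ \ge\ 2|\Delta P| . \tag{1.1}
$$
Here $V$ is the potential, $T$ is the tension of a membrane and $\Delta P$ is the jump across it. The second inequality ties infinitely many flux sectors together, and this is where the difficulty lies. We first solve the first condition exactly, as an equality. That solution obeys the second condition at fixed Romans mass but violates it for certain D8-branes. We then use the tadpole condition to modify it, so that both inequalities hold in every sector.

The result concerns the two-derivative theory with smeared sources. It does not include $\alpha'$ or $g_s$ corrections, the open string moduli of space-filling branes, or decays such as bubbles of nothing which are singular in four dimensions. It therefore does not disprove the conjecture of [4]. It shows that a decay, if there is one, needs an ingredient outside this theory.

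We now describe the related literature. The vacua were found on a general Calabi-Yau orientifold in [6]. Probe membranes were studied in [7,8]. In particular, [8] found superextremal D8-branes when space-filling D6-branes are present, and left the D6-free case as an open problem. Two recent papers are the closest to this one. Engelhardt and Nally [9] constructed a global solution of the first inequality in (1.1) for the skew-whiffed vacuum of the model of [2]. This gives a positive mass theorem at fixed flux, but does not address flux-changing membranes. Menet [10] included the backreaction of one family of D6-brane walls in the untwisted sector of the orbifold. He found that they stay extremal with standard boundary conditions and become superextremal with the alternative ones. What we add is a single bound covering all flux sectors and all membranes, including nested and non-spherical ones.

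The spinor method is due to [11], and its use without supersymmetry to [12]. Brane sources were included in it for supersymmetric vacua in [13]. Superpotentials built by flipping charges or by extremizing over auxiliary variables are familiar from non-BPS black holes [14].

The paper is organized as follows. §2 defines the model. In §3 we show that (1.1) forbids decay. In §4 we construct $P$ at fixed Romans mass, and in §5 we construct it for all fluxes and complete the proof. §6 is a discussion. Appendices A and B supply the algebraic and analytic details, and Appendix C checks our formulae against the known spectrum.

## 2. The Model

### 2.1 Moduli, Fluxes and the Potential

We set $8\pi G=1$. The chiral fields are the Kähler moduli $t^a=b^a+iv^a$ and the $h^{2,1}+1$ fields $U^\mu=\xi^\mu+iu^\mu$, which contain the dilaton and the complex structure. Four-dimensional gauge fields are set to zero. The Kähler potential and superpotential are [2,15]
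$$
K=-\log(8\mathcal V)+K^Q(u),\qquad \mathcal V=\tfrac16\kappa_{abc}v^av^bv^c,
$$
$$
W=w(t)+h_\mu U^\mu,\qquad w(t)=e_0+e_at^a+\tfrac12\kappa_{abc}m^at^bt^c-\tfrac{m_0}{6}\kappa_{abc}t^at^bt^c . \tag{2.1}
$$
We only use the facts that $e^{-K^Q}$ is homogeneous of degree four and that the Kähler metric is positive. For $h^{2,1}=0$ there is a single $u$, and in the notation of [1] $u=\sqrt2e^{-D}$ and $h=-p$.

Let $\ell_a=-\partial K/\partial v^a$ and $\ell_\mu=-\partial K/\partial u^\mu$, and let $K^{ab}$, $K^{\mu\nu}$ be the inverse Kähler metrics. Homogeneity gives
$$
\ell_av^a=3,\qquad \ell_\mu u^\mu=4,\qquad K^{ab}\ell_b=4v^a,\qquad K^{\mu\nu}\ell_\nu=4u^\mu .
$$
A covector $x$ splits into a multiple of $\ell$ and an orthogonal part $x^\perp$, with
$$
K^{ab}x_ax_b=\tfrac43(x\cdot v)^2+|x^\perp|^2,\qquad K^{\mu\nu}x_\mu x_\nu=(x\cdot u)^2+|x^\perp|^2 . \tag{2.2}
$$

It is convenient to dress the fluxes with the moduli. We define
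$$
A_a=e^{K/2}\partial_aw(b),\qquad B_a=e^{K/2}v^c\,\partial_a\partial_cw(b),\qquad \hat h_\mu=e^{K/2}h_\mu,
$$
$$
a_0=e^{K/2}\big(w(b)+h\cdot\xi\big),\quad a_1=A\cdot v,\quad a_2=\tfrac12B\cdot v,\quad a_3=e^{K/2}m_0\mathcal V,\quad H=\hat h\cdot u . \tag{2.3}
$$
Expanding $w(b+iv)$ about $b$ gives
$$
e^{K/2}W=Z+iH,\qquad Z=X+iY,\qquad X=a_0-a_2,\qquad Y=a_1+a_3 . \tag{2.4}
$$
Thus $Z$ is the RR part of the superpotential and $iH$ is the NS part. The F-terms are
$$
e^{K/2}D_aW=A_a+iB_a+\big(a_3+\tfrac i2(Z+iH)\big)\ell_a,\qquad e^{K/2}D_\mu W=\hat h_\mu+\tfrac i2(Z+iH)\ell_\mu .
$$
Using (2.2), the F-term potential takes the known bilinear form [16],
$$
V_F=4a_0^2+\tfrac43(a_1^2+a_2^2)+4a_3^2+H^2-8a_3H+|A^\perp|^2+|B^\perp|^2+|\hat h^\perp|^2 . \tag{2.5}
$$

### 2.2 The Tadpole

D8 and NS5-branes change $m_0h_\mu$, so we must allow regions which contain space-filling D6-branes or anti-D6-branes. We write the tadpole condition as $m_0h_\mu+n_\mu=q_\mu$, where $n_\mu$ is the net D6 charge and $q_\mu$ is fixed by the O6-planes. Define
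$$
\hat q_\mu=e^K\mathcal V q_\mu,\qquad \mathcal O=\hat q\cdot u>0,\qquad \mathcal N=\mathcal O-a_3H . \tag{2.6}
$$
The function $\mathcal O$ does not depend on the fluxes. It is also independent of $v^a$, and homogeneous of degree $-3$ in $u^\mu$.

The term $-8a_3H=8\mathcal N-8\mathcal O$ in (2.5) is the tension of the sources. The O6-planes contribute $-8\mathcal O$ and calibrated D6-branes contribute $8\mathcal N$. By the calibration bound, any collection of branes and antibranes with the same net charge contributes at least $8|\mathcal N|$. The potential in every sector therefore obeys
$$
V\ \ge\ V_F+8\big(|\mathcal N|-\mathcal N\big). \tag{2.7}
$$
If there are no D6-branes, or only calibrated ones, then $V=V_F$. Space-filling branes enter our model only through their tension.

### 2.3 Membranes

Let $\phi^I$ denote all the real scalars, and let $G_{IJ}$ be the metric with $\frac12G_{IJ}d\phi^Id\phi^J=K_{i\bar j}d\Phi^id\bar\Phi^{\bar j}$, where $\Phi=(t,U)$. The action is
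$$
S=\int d^4x\sqrt{-g}\Big(\tfrac12R-\tfrac12G_{IJ}\partial\phi^I\!\cdot\partial\phi^J-V\Big)-\sum_{\rm membranes}\int d^3x\sqrt{-g_{\rm ind}}\;T(\phi). \tag{2.8}
$$
The fluxes are constant between membranes and jump across them. This is the form the theory takes once the three-form potentials are integrated out [10,17]. We take $T>0$ and require
$$
T\ \ge\ 2\max_\pm|\Delta Z\pm i\Delta H| , \tag{2.9}
$$
where the jumps are evaluated at the local values of the moduli.

For any bound state of D-branes $\Delta H=0$, and for a pure NS5-brane $\Delta Z$ is real. In both cases (2.9) is the usual BPS bound $T\ge2e^{K/2}|\Delta W|$ used in [1]. The two signs differ only for bound states of NS5-branes with D-branes. Their leading order tension is computed on the covering Calabi-Yau space, where $(-1)^{F_L}$ is a symmetry. It reverses all RR fields and charges, so it sends $Z\to-Z$ at fixed $H$. The usual bound for the image membrane then gives the second sign.

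Equations (2.7), (2.8) and (2.9) define the theory in which our results hold. We never need to know whether a given charge is carried by a brane that saturates (2.9).

### 2.4 The Type 2) Vacua

Reversing all fluxes is a symmetry, so we take $m_0>0$ in the vacuum. A Type 2) vacuum is a point $\phi_*$, in a sector with $V=V_F$, at which [1,6]
$$
a_0=0,\qquad B_a=0,\qquad A^\perp=\hat h^\perp=0,\qquad a_1=\tfrac95a_3,\qquad H=\tfrac85a_3 . \tag{2.10}
$$
Its supersymmetric partner has $a_1=-\frac95a_3$. For $m^a=0$, (2.10) gives $e_a=\frac3{10}m_0\kappa_{abc}v^bv^c$, which reproduces both the untwisted and the blow-up moduli of Case 2) in [1]. From (2.5),
$$
V(\phi_*)=-\frac3{L^2},\qquad \frac1L=\frac45a_3 . \tag{2.11}
$$
We call the vacuum *D6-free* if it has no space-filling branes. Then $q_\mu=m_0h_\mu$, and $\mathcal N$ vanishes identically in its sector.

The lightest scalars have $m^2L^2=-2$. Let $\rho$ be the area radius. By *standard boundary conditions* we mean that $\phi-\phi_*$ and its first derivatives are $O(\rho^{-\tau})$ for some $\tau>3/2$, in an orthonormal frame. For initial data we require the same of the deviation of the metric from the hyperbolic one, with two derivatives, and of the extrinsic curvature, with one derivative. This allows the $\rho^{-2}$ mode of the lightest scalars and excludes the $\rho^{-1}$ mode.

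## 3. Vacuum Decay Beyond the Thin Wall Approximation

Suppose that in each accessible flux sector we have a function
$$
P(\phi)=\min_\theta P_\theta(\phi),
$$
where $P_\theta(\phi)$ is $C^1$ in $(\theta,\phi)$ and, locally in $\phi$, the minimum can be taken over a fixed compact set. Write $P_I=\partial_IP_\theta$, evaluated at a minimizing $\theta$, and $|P_I|^2=G^{IJ}P_IP_J$. We impose three conditions.

- **(C1)** $\mathcal E\equiv V+3P^2-2|P_I|^2\ge0$ for every minimizing $\theta$.
- **(C2)** $2|\Delta P|\le T$ across every membrane.
- **(C3)** In the sector of the vacuum, $P$ is smooth near $\phi_*$, with $P(\phi_*)=1/L$ and $dP(\phi_*)=0$.

In this section we show that they imply the conclusions of the theorem.

The function $P$ may have creases where the minimizer is not unique. These are harmless. Between membranes $P(\phi(x))$ is locally Lipschitz, and so differentiable almost everywhere. Let $x$ be a point of differentiability and $\theta$ a minimizer there. The non-negative function $P_\theta(\phi(\cdot))-P(\phi(\cdot))$ vanishes at $x$, so its gradient vanishes too. Hence, almost everywhere,
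$$
\partial_i\big[P(\phi)\big]=P_I\,\partial_i\phi^I . \tag{3.1}
$$

### 3.1 $O(4)$ Symmetric Bounces

Take $ds^2=dz^2+\rho(z)^2d\Omega_3^2$, with a smooth centre at $z=0$, finitely many membranes, and the vacuum at $z\to\infty$. The fields $\rho$ and $\phi$ are continuous. The Einstein equations and the junction condition are
$$
\rho'^2=1+\frac{\rho^2}3\Big(\tfrac12|\phi'|^2-V\Big),\qquad 2\rho\rho''+\rho'^2-1=-\rho^2\Big(\tfrac12|\phi'|^2+V\Big),\qquad \Delta\rho'=-\tfrac12\rho T . \tag{3.2}
$$
Define
$$
\mathcal S=\sqrt{1+\rho^2P^2},\qquad M=\rho^2(\mathcal S-\rho').
$$
Differentiate $M$, eliminate $\rho''$ by (3.2), and substitute $V=\mathcal E+2|P_I|^2-3P^2$. The result is
$$
M'=\eta M+\frac{\rho^3}{2}\Big(\mathcal E+\tfrac12|\phi'|^2+2|P_I|^2+\frac{2\rho P}{\mathcal S}P_I\phi'^I\Big),\qquad \eta=\frac1{\rho\mathcal S}-\frac{3M}{2\rho^3}.
$$
Completing the square in $P_I$ and using (C1), we get
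$$
M'-\eta M\ \ge\ \frac{\rho^3|\phi'|^2}{4\mathcal S^2}. \tag{3.3}
$$
At a membrane $\Delta M=\rho^2(\Delta\mathcal S+\frac12\rho T)$. Since $|\partial\mathcal S/\partial P|<\rho$, condition (C2) and $T>0$ give
$$
\Delta M>0 . \tag{3.4}
$$
This is strict even when the membrane saturates (C2).

It follows that $\widehat M=M\exp(-\int_1^z\eta\,dz)$ is non-decreasing. Near the centre $M=O(z^4)$ and $\eta=1/z+O(z)$, so $\widehat M\to0$. At large $z$, the first equation in (3.2) and (C3) give
$$
\mathcal S^2-\rho'^2=\rho^2\Big(P^2+\tfrac13V-\tfrac16|\phi'|^2\Big)=O(\rho^{2-2\tau}).
$$
Since $\mathcal S+\rho'\simeq2\rho/L$, we find $M=O(\rho^{3-2\tau})\to0$. Also $\eta$ is integrable at infinity, because $\rho$ grows exponentially. So $\widehat M\to0$ at both ends, and it vanishes identically. By (3.4) there are no membranes, and by (3.3) $\phi'=0$. The solution is Euclidean AdS.

### 3.2 Positivity of the Energy

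We now drop all symmetry. By *regular initial data* we mean the following. The slice $\Sigma$ is a connected, oriented, complete three-manifold without boundary, consisting of a compact region and one asymptotic end with spherical infinity. The membranes meet it in finitely many disjoint smooth closed surfaces. The metric $g_{ij}$ and the scalars are continuous. They, the extrinsic curvature $k_{ij}$ and the normal derivatives $\dot\phi^I$ are smooth up to each side of each membrane. Coincident membranes count as one, since (2.9) is preserved by the triangle inequality.

Take Hermitian $\gamma_i$ with $\{\gamma_i,\gamma_j\}=2g_{ij}$, and an anti-Hermitian $\gamma_0$ which anticommutes with them and squares to $-1$. On four-component spinors define
$$
\hat\nabla_i=D_i+\tfrac12k_{ij}\gamma^j\gamma_0+\tfrac12P\gamma_i,\qquad \mathcal D=\gamma^i\hat\nabla_i .
$$
The Witten-Nester identity, derived in Appendix B, is
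$$
-D_i\,{\rm Re}\langle\psi,\gamma^{ij}\hat\nabla_j\psi\rangle=|\hat\nabla\psi|^2-|\mathcal D\psi|^2+\tfrac12\langle\psi,\mathcal M\psi\rangle, \tag{3.5}
$$
$$
\mathcal M=\mu+3P^2+J^i\gamma_i\gamma_0-2\gamma^i\partial_iP .
$$
Here $\mu=\frac12\big(R_\Sigma+({\rm tr}\,k)^2-k_{ij}k^{ij}\big)$ and $J^i=D_j(k^{ij}-g^{ij}{\rm tr}\,k)$. The identity holds in the sense of distributions. We claim that $\mathcal M\ge0$.

Away from the membranes the constraints give $\mu=\frac12|\dot\phi|^2+\frac12|\partial\phi|^2+V$ and, with the appropriate sign convention for $k_{ij}$, $J_i=G_{IJ}\dot\phi^I\partial_i\phi^J$. Using (3.1),
$$
\mathcal M=\tfrac12G_{IJ}(\lambda^I)^\dagger\lambda^J+\mathcal E,\qquad \lambda^I=\gamma^i\partial_i\phi^I+\gamma_0\dot\phi^I-2G^{IJ}P_J . \tag{3.6}
$$
This is non-negative by (C1).

On a membrane with unit normal $\nu$ in $\Sigma$, moving with rapidity $\zeta$, each of $\mu$, $J^i$ and $\partial_iP$ has a delta function. Its coefficient in $\mathcal M$ is
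$$
T\cosh\zeta-T\sinh\zeta\,\gamma_\nu\gamma_0-2\Delta P\,\gamma_\nu . \tag{3.7}
$$
The matrices $\gamma_\nu\gamma_0$ and $\gamma_\nu$ are Hermitian, anticommute and square to one. The eigenvalues of (3.7) are therefore
$$
T\cosh\zeta\pm\sqrt{T^2\sinh^2\zeta+4(\Delta P)^2},
$$
and they are non-negative precisely when (C2) holds.

In Appendix B we show that for each AdS Killing spinor there is a solution of $\mathcal D\psi=0$ asymptotic to it. Integrate (3.5) for this solution. By (C3), $P-1/L=O(\rho^{-2\tau})$, while $|\psi|^2$ grows like $\rho$ and the area like $\rho^2$. The surface term is therefore the same as for constant $P=1/L$. That surface term is a Hermitian form on the Killing spinors, linear in the $SO(2,3)$ charges, whose trace is a positive multiple of the energy $E$ ([18], Theorem 2.1 and §3). Summing over an orthonormal basis of Killing spinors gives
$$
E={\rm const}\times\sum_{n=1}^4\int_\Sigma\Big(|\hat\nabla\psi_n|^2+\tfrac12\langle\psi_n,\mathcal M\psi_n\rangle\Big)\ \ge\ 0 , \tag{3.8}
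$$
with a positive constant.

If $E=0$, the four $\psi_n$ are parallel, and so form a basis at every point. Then $\mathcal M=0$. The trace of (3.7) is $4T\cosh\zeta>0$, so there are no membranes. By (3.6) $\lambda^I=0$, so $\phi=\phi_*$ and $\dot\phi=0$. We are left with vacuum initial data of zero energy, which are data for AdS itself ([18], §3).

It remains to construct $P$.

## 4. Decays at Fixed Romans Mass

In this section the Calabi-Yau orientifold is arbitrary.

### 4.1 An Identity

Write $s=\sin\theta$ and $c=\cos\theta$, and consider the family
$$
P_\theta=F(y,\mathcal O)-{\rm Im}\big(e^{i\theta}Z\big)=F(y,\mathcal O)-sX-cY,\qquad y=cH . \tag{4.1}
$$
The RR superpotential appears here multiplied by a pure phase, which is what will give (C2). We take $F$ to be $C^1$ and to obey the scaling relation
$$
F=\alpha+\beta y,\qquad \alpha\equiv2\mathcal O\,\partial_{\mathcal O}F,\qquad \beta\equiv\partial_yF .
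$$
In Appendix A we show that, with $d$ taken at fixed $\theta$,
$$
V_F+3P_\theta^2-2|dP_\theta|^2=-\Lambda\,\partial_\theta P_\theta+8(1+\beta)\mathcal N+r+r_\perp, \tag{4.2}
$$
where
$$
\begin{aligned}
\Lambda&=4c(a_0+a_2)+8sa_3,\\
r&=(1-\beta^2)y^2+3\alpha\beta y+\tfrac34\alpha^2-8(1+\beta)\mathcal O,\\
r_\perp&=c^2|\hat h^\perp|^2-\big|c\beta\,\hat h^\perp+\partial_{\mathcal O}F\,\hat q^\perp\big|^2 .
\end{aligned}
$$
This is an algebraic identity. It holds for any constants $q_\mu$ in (2.6), whether or not they are the O6 charges. On the right hand side the fluxes $e_0,e_a,m^a$ and the axions appear only in the first term, which vanishes when we minimize over $\theta$.

The choice $F=-y$ gives $r=r_\perp=0$ and $\min_\theta P_\theta=-e^{K/2}|W|$. This is the supersymmetric solution. There is a second solution of $r=0$,
$$
F=y+\frac{2\mathcal O}{y},\qquad \alpha=\frac{4\mathcal O}y,\qquad \beta=1-\frac{2\mathcal O}{y^2}. \tag{4.3}
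$$
Indeed, adding the four terms of $r$ in order,
$$
r=(4+12+0-16)\,\mathcal O+(-4-24+12+16)\,\frac{\mathcal O^2}{y^2}=0 .
$$
If $q_\mu$ is proportional to $h_\mu$, then $\hat q=(\mathcal O/H)\hat h$. In that case (4.3) gives $c\beta+(\mathcal O/H)\partial_{\mathcal O}F=c$, so $r_\perp=0$ as well.

### 4.2 An Exact Fake Superpotential

Apply (4.2) and (4.3) with $q_\mu$ replaced by $m_0h_\mu$. This replaces $\mathcal O$ by $a_3H$ and $\mathcal N$ by zero. For $m_0>0$ we are led to
$$
\widetilde P=\min_{|\theta|<\pi/2}\Big[\frac{2a_3}{\cos\theta}+H\cos\theta-{\rm Im}\big(e^{i\theta}Z\big)\Big]. \tag{4.4}
$$
The bracket is regular at $H=0$, so the identity extends there by continuity. Since $a_3>0$, the bracket diverges as $\theta\to\pm\pi/2$, locally uniformly in $\phi$. The minimum is therefore interior, and (4.2) becomes
$$
V_F=2|\widetilde P_I|^2-3\widetilde P^2 . \tag{4.5}
$$
This holds on the whole moduli space, for all $e_0,e_a,m^a,h_\mu$. We now check the three conditions.

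- **(C1)** follows from (4.5), since $V\ge V_F$ by (2.7).

- **(C2)** holds for membranes with $\Delta m_0=0$. Two minima differ by at most the largest difference of the functions being minimized. Hence
$$
|\Delta\widetilde P|\le\sup_\theta\Big(|c\,\Delta H|+\big|{\rm Im}(e^{i\theta}\Delta Z)\big|\Big)=\sup_\theta\max_\pm\big|{\rm Im}\,e^{i\theta}(\Delta Z\pm i\Delta H)\big|\le\frac T2 . \tag{4.6}
$$

- **(C3)** holds at any Type 2) vacuum. There $X=0$ and $Y=\frac{14}5a_3$, so the bracket in (4.4) is $a_3(2/c-6c/5)$. Its unique minimum is at $\theta=0$, with value $\frac45a_3=1/L$ and second derivative $\frac{16}5a_3>0$. By the implicit function theorem $\widetilde P$ is smooth near $\phi_*$. Equations (4.5) and (2.11) then give $d\widetilde P(\phi_*)=0$.

By §3, *the conclusions of the theorem hold for every Type 2) vacuum, on every Calabi-Yau orientifold, for all configurations of membranes without D8 charge.* This is true with or without calibrated D6-branes in the vacuum.

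### 4.3 The Marginal Walls

At the vacuum, a small jump of the RR fluxes at fixed $m_0$ gives $\Delta\widetilde P\simeq-\Delta Y$. A BPS membrane with imaginary $\Delta Z$ therefore saturates (C2) at first order. These are the marginal walls of [1], and they include the D6-branes with large worldvolume flux of [8]. It was suggested in [1] that walls with D6 charge might mediate a decay at the next order, since the sign flip relating Type 2) vacua to supersymmetric ones is then only an approximate symmetry. Equation (4.6) shows that four-dimensional backreaction does not produce such a decay at any order.

One can also see why a wall can remain exactly marginal. Suppose $T=2(\widetilde P_{\rm in}-\widetilde P_{\rm out})$ at a point of moduli space where all three functions are smooth. By (4.6) this point minimizes the difference of the two sides, so $dT=2\,d(\widetilde P_{\rm in}-\widetilde P_{\rm out})$ there. These two equalities are the gravitational and scalar junction conditions for the planar flows
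$$
(\log\rho)'=\widetilde P,\qquad \phi'^I=-2G^{IJ}\partial_J\widetilde P,
$$
which solve the bulk equations by (4.5). The flows through that point thus join into an exact planar solution. This fits with the extremality of the backreacted D6-brane wall found in [10].

## 5. General Decays

### 5.1 The Problem with D8-Branes

The function $\widetilde P$ cannot be used when $m_0$ jumps. Consider a D8-brane with gauge invariant worldvolume flux $\sqrt3J$, as in [8]. Since $(\sqrt3+i)^3=8i$, it has $\Delta Z=-8i\Delta a_3$, and its BPS tension is $16|\Delta a_3|$. At a Type 2) vacuum, however, (4.4) gives to first order
$$
2\Delta\widetilde P=2\big(2\Delta a_3-\Delta Y\big)=20\,\Delta a_3 .
$$
So (C2) fails by a factor of $5/4$. This reflects a real instability of vacua with D6-branes [8], in which the D8-brane raises $m_0$ and removes D6-branes.

A D6-free vacuum has no D6-branes to remove, but this alone does not make it safe. One membrane could create a region containing D6-branes, with a superextremal D8-brane nested inside it. A D8-brane could also create anti-D6-branes, or be accompanied by an NS5-brane which keeps $m_0h$ fixed. We need a function which accounts for all these possibilities.

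### 5.2 One Function for All Flux Sectors

Take $h^{2,1}=0$, so that $r_\perp=0$. From now on $q$ is the true O6 charge. Then $F(y,\mathcal O)$ does not depend on $m_0$, which removes the problem above. Adding (2.7) to (4.2), we find at any stationary point in $\theta$
$$
\mathcal E\ \ge\ 8\big(|\mathcal N|+\beta\mathcal N\big)+r . \tag{5.1}
$$
The first term is non-negative for both signs of $\mathcal N$ if $|\beta|\le1$. The same condition on the slope is what (C2) requires for NS5-branes. The solution (4.3) meets it for $y\ge\sqrt{\mathcal O}$, and we continue it below this value along its tangent line:
$$
\boxed{\;P=\min_{\theta\in S^1}\Big[F(H\cos\theta,\mathcal O)-{\rm Im}\big(e^{i\theta}Z\big)\Big],\qquad
F(y,\mathcal O)=\begin{cases}y+2\mathcal O/y,& y\ge\sqrt{\mathcal O},\\[2pt] 4\sqrt{\mathcal O}-y,& y\le\sqrt{\mathcal O}.\end{cases}\;} \tag{5.2}
$$
At $y=\sqrt{\mathcal O}$ both branches have $F=3\sqrt{\mathcal O}$, $\partial_yF=-1$ and $\partial_{\mathcal O}F=2/\sqrt{\mathcal O}$. So $F$ is $C^1$. It obeys the scaling relation of §4.1, and $|\beta|\le1$ everywhere. Since $\mathcal O>0$, (5.2) defines $P$ for all fluxes, including zero or negative $m_0$ and $h$.

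- **(C1).** A minimizer on the circle is a stationary point, so (5.1) applies. On the upper branch $r=0$. On the lower branch $\beta=-1$ and $\alpha=4\sqrt{\mathcal O}$, so
$$
r=12\sqrt{\mathcal O}\,\big(\sqrt{\mathcal O}-y\big)\ \ge\ 0 . \tag{5.3}
$$
In both cases $\mathcal E\ge0$.

- **(C2).** The function $\mathcal O$ is the same on both sides of any membrane, and $|\partial_yF|\le1$. At fixed $\theta$ we therefore have $|\Delta F|\le|c\,\Delta H|$. The estimate (4.6) now applies to $P$, with no restriction on the charges.

- **(C3).** At a D6-free Type 2) vacuum, $P_\theta=F(cH,\mathcal O)-cY$ with $Y=\frac{14}5a_3>H>0$. Since $|\beta|\le1$, this is strictly decreasing in $c$, and $\theta=0$ is the unique minimizer. Also $\mathcal O=a_3H<H^2$, so the minimizer lies strictly inside the upper branch. The relation $\mathcal O=a_3H$ holds throughout the sector of the vacuum. Hence $P=\widetilde P$ near $\phi_*$, and (C3) follows from §4.2.

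Together with §3, this proves the theorem. $\blacksquare$

### 5.3 D8-Branes with Complex Structure Moduli

Now let $h^{2,1}>0$, and consider a D6-free vacuum with D-brane membranes only. Then $h_\mu$ is the same in all sectors and is a positive multiple of $q_\mu$, so $H>0$. We use (5.2) again. The proofs of (C2) and (C3) are unchanged, and in (5.1) we must add $r_\perp$.

On the upper branch $r_\perp=0$, by §4.1. On the lower branch $r_\perp=\big[c^2-(2\sqrt{\mathcal O}/H-c)^2\big]|\hat h^\perp|^2$, and so
$$
r+r_\perp=4\Big(3-\frac{|\hat h^\perp|^2}{H^2}\Big)\sqrt{\mathcal O}\,\big(\sqrt{\mathcal O}-y\big).
$$
Thus *the conclusions of the theorem hold for all D2, D4, D6 and D8 membranes, among configurations whose moduli stay in the region*
$$
K^{\mu\nu}h_\mu h_\nu\le4\,(h\cdot u)^2 . \tag{5.4}
$$
At the vacuum the left hand side equals $(h\cdot u)^2$, so the vacuum is well inside this region. The condition does not restrict the Kähler moduli, the dilaton or the axions.

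For the untwisted moduli of a toroidal orientifold with $K^Q=-\sum_{\mu=0}^3\log u^\mu$, (5.4) is automatic. There (2.10) forces all $h_\mu$ to be positive, and $K^{\mu\nu}h_\mu h_\nu=4\sum_\mu(h_\mu u^\mu)^2\le4(h\cdot u)^2$.

## 6. Discussion

- The marginal stability found in [1] is not an accident of the thin wall approximation. The IIA potential has a second, non-holomorphic superpotential (4.4), and at fixed Romans mass its jumps are bounded by the same tensions as those of the true one. For D6-free vacua with $h^{2,1}=0$, the function (5.2) extends this protection to every flux sector.

- The absence of D6-branes is needed. At a Type 2) vacuum with D6-branes, $\mathcal O>a_3H$. Since $F$ is strictly increasing in $\mathcal O$, the function (5.2) exceeds $1/L$ there and (C3) fails. This agrees with the D8-brane instability of [8]. By §4.2, every decay of such a vacuum within our model must involve D8 charge.

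- The boundary condition is also needed. If the $m^2L^2=-2$ axion falls off like $1/\rho$, the scalar surface terms discarded in §3 no longer vanish. This is the case in which [10] finds superextremal walls.

- For $h^{2,1}>0$ we have not treated configurations containing both D8 and NS5 charge, or D8-branes outside the region (5.4).

- Condition (C2) is saturated by some membranes. An arbitrarily small correction to their tension, or to the potential, could therefore change the conclusion. Corrections from the localized O6-planes were studied for probes in [7,8], and quantum corrections were studied for the supersymmetric vacua in [20]. The fate of the Type 2) vacua in string theory now depends on effects of this kind, on the open string sector, and on decays with no regular four-dimensional description.

## Appendix A: Derivation of the Identity

From the definitions (2.3),
$$
\begin{aligned}
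\partial_{v^a}(a_0,a_1,a_2,a_3,H)&=(0,A_a,B_a,a_3\ell_a,0)-\tfrac12\ell_a\,(a_0,a_1,a_2,a_3,H),\\
\partial_{b^a}(a_0,a_1,a_2,a_3,H)&=(A_a,B_a,-a_3\ell_a,0,0),\\
\partial_{u^\mu}(a_0,a_1,a_2,a_3,H)&=(0,0,0,0,\hat h_\mu)-\tfrac12\ell_\mu\,(a_0,a_1,a_2,a_3,H),\\
\partial_{\xi^\mu}(a_0,a_1,a_2,a_3,H)&=(\hat h_\mu,0,0,0,0).
\end{aligned}
$$
The only non-zero derivative of $\mathcal O$ is $\partial_{u^\mu}\mathcal O=\hat q_\mu-\ell_\mu\mathcal O$. Define
$$
R_0=sX+cY,\qquad R_1=3sa_0+ca_1+sa_2-3ca_3,\qquad R_2=sa_1+2ca_2+3sa_3,
$$
so that $P_\theta=\alpha+\beta y-R_0$. Its derivatives are
$$
\begin{aligned}
v\cdot\partial_vP_\theta&=\tfrac12(R_1-3\beta y), & (\partial_vP_\theta)^\perp&=sB^\perp-cA^\perp,\\
v\cdot\partial_bP_\theta&=-R_2, & (\partial_bP_\theta)^\perp&=-sA^\perp-cB^\perp,\\
u\cdot\partial_uP_\theta&=2R_0-\beta y-\tfrac32\alpha, & (\partial_uP_\theta)^\perp&=c\beta\,\hat h^\perp+\partial_{\mathcal O}F\,\hat q^\perp,\\
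u\cdot\partial_\xi P_\theta&=-sH, & (\partial_\xi P_\theta)^\perp&=-s\,\hat h^\perp .
\end{aligned}
$$
The quantity $2|dP_\theta|^2$ is the sum of the squared norms (2.2) of these four covectors.

In the right column, the first two rows give $|A^\perp|^2+|B^\perp|^2$, which cancels against $V_F$. The last two combine with the term $|\hat h^\perp|^2$ in $V_F$ to give $r_\perp$.

The left column, together with $-3P_\theta^2$, gives
$$
\begin{aligned}
&\tfrac13(R_1-3\beta y)^2+\tfrac43R_2^2+\big(2R_0-\beta y-\tfrac32\alpha\big)^2+s^2H^2-3(\alpha+\beta y-R_0)^2\\
&\qquad=R_0^2+\tfrac13R_1^2+\tfrac43R_2^2-2\beta y(R_1-R_0)+\beta^2y^2-3\alpha\beta y-\tfrac34\alpha^2+s^2H^2 .
\end{aligned} \tag{A.1}
$$
For the terms quadratic in the RR fluxes we have
$$
4a_0^2+\tfrac43(a_1^2+a_2^2)+4a_3^2-R_0^2-\tfrac13R_1^2-\tfrac43R_2^2=\Lambda\,\partial_\theta R_0 , \tag{A.2}
$$
because, with $\partial_\theta R_0=cX-sY$, both sides expand to
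$$
4c^2(a_0^2-a_2^2)-8s^2a_3(a_1+a_3)-4sc\big[a_1(a_0+a_2)-a_3(a_0-3a_2)\big].
$$
Next, $\partial_\theta R_0=-\partial_\theta P_\theta-s\beta H$ and $R_1-R_0=2s(a_0+a_2)-4ca_3$. The terms in $a_0+a_2$ cancel in the combination
$$
-s\beta H\Lambda+2\beta y(R_1-R_0)=-8\beta a_3H . \tag{A.3}
$$
Subtracting (A.1) from (2.5), and using (A.2) and (A.3), we obtain
$$
V_F+3P_\theta^2-2|dP_\theta|^2=-\Lambda\partial_\theta P_\theta-8(1+\beta)a_3H+(1-\beta^2)y^2+3\alpha\beta y+\tfrac34\alpha^2+r_\perp .
$$
Substituting $a_3H=\mathcal O-\mathcal N$ gives (4.2).

## Appendix B: The Witten Spinor

The argument is the standard one [11,18,19]. We include it to show that the jumps in $P$ cause no difficulty.

**The identity.** Write $\hat\nabla_i=D_i+\mathcal A_i$ and $\pi^{ij}=k^{ij}-g^{ij}{\rm tr}\,k$. Both $\mathcal A_i$ and
$$
\mathcal B^i\equiv\gamma^{ij}\mathcal A_j=P\gamma^i-\tfrac12\pi^{ij}\gamma_j\gamma_0
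$$
are Hermitian. We use $\gamma^{ij}D_iD_j=-\frac14R_\Sigma$ and $-\langle\hat\nabla_i\psi,\gamma^{ij}\hat\nabla_j\psi\rangle=|\hat\nabla\psi|^2-|\mathcal D\psi|^2$. Expanding the left hand side of (3.5) then gives its right hand side, with
$$
\tfrac12\mathcal M=\tfrac14R_\Sigma+\mathcal A_i\mathcal B^i-D_i\mathcal B^i,\qquad \mathcal A_i\mathcal B^i=\tfrac32P^2+\tfrac14\big(({\rm tr}\,k)^2-k_{ij}k^{ij}\big).
$$
This is the stated $\mathcal M$. The spin connection, $k_{ij}$ and $P$ are bounded. Their derivatives enter linearly, with continuous coefficients, so the identity remains valid across the membranes. The delta function terms are continuous in the Sobolev norm $H^1$ by the trace theorem.

**An estimate.** Since $\mathcal M\ge0$, integrating (3.5) gives $\|\mathcal D\chi\|\ge\|\hat\nabla\chi\|$ for compactly supported $\chi$, and hence for $\chi\in H^1$. Here $\|\cdot\|$ is the $L^2$ norm. Also
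$$
\Big\|\Big(D_i+\frac{\gamma_i}{2L}\Big)\chi\Big\|^2=\|D\chi\|^2+\frac3{4L^2}\|\chi\|^2,
$$
since the cross term is a total derivative. The operator $\hat\nabla_i$ differs from $D_i+\gamma_i/2L$ by a bounded term which tends to zero at infinity, and such a term is compact from $H^1$ to $L^2$. It follows that
$$
\|\chi\|_{H^1}\le C\|\hat\nabla\chi\|\le C\|\mathcal D\chi\|, \tag{B.1}
$$
provided no non-zero $\chi\in H^1$ has $\hat\nabla\chi=0$. A non-zero parallel spinor vanishes nowhere and obeys $\big|\partial\log|\chi|\big|\le1/2L+o(1)$. So $|\chi|^2\ge\rho^{-1-o(1)}$, which is not integrable against the volume element $\rho\,d\rho$. This proves (B.1).

**Existence.** By (B.1), $\mathcal D:H^1\to L^2$ is injective with closed range. Its formal adjoint is minus the same operator with $P\to-P$. Conditions (C1) and (C2) are even in $P$, so (B.1) holds for the adjoint too. An $L^2$ spinor orthogonal to the range is a weak zero mode of the adjoint, and is locally $H^1$ by elliptic regularity [19]. Multiplying it by a cutoff, applying (B.1) and sending the cutoff to infinity shows that it vanishes. So $\mathcal D$ is onto.

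Let $\psi_0$ equal an AdS Killing spinor near infinity and vanish in the interior. Then $\hat\nabla\psi_0=O(\rho^{1/2-\tau})$, which is in $L^2$ because $\tau>3/2$. We solve $\mathcal D\chi=-\mathcal D\psi_0$ and set $\psi=\psi_0+\chi$. Since $\mathcal M=O(\rho^{-2\tau})$, the integral of the right hand side of (3.5) is finite and continuous in $\chi\in H^1$. It is independent of $\chi$ when $\chi$ has compact support. It therefore equals the surface term of $\psi_0$, as used in (3.8).

## Appendix C: The Spectrum

As a check on (4.5) we recover the scalar masses. If $L\widetilde P=1+\frac14G_{IJ}\,\delta\phi^I(\mathsf d\,\delta\phi)^J+\dots$, then (4.5) gives $m^2L^2=\mathsf d(\mathsf d-3)$.

First take $v\to e^\sigma v$, $u\to e^\lambda u$, $\delta b=x_1v$ and $\delta\xi=x_2u$. The metric is ${\rm diag}(\frac32,2)$ on both $(\sigma,\lambda)$ and $(x_1,x_2)$. Minimizing over $\theta$ gives, to second order,
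$$
L\widetilde P\simeq\tfrac54e^{\frac32\sigma-2\lambda}+2e^{-\frac32\sigma-\lambda}-\tfrac94e^{-\frac12\sigma-2\lambda}-\tfrac34x_1^2-3x_1x_2-\tfrac12x_2^2 .
$$
Hence
$$
\mathsf d_{(\sigma,\lambda)}=\begin{pmatrix}9&-4\\-3&-2\end{pmatrix},\qquad \mathsf d_{(x_1,x_2)}=\begin{pmatrix}-2&-4\\-3&-1\end{pmatrix},
$$
with eigenvalues $10,-3$ and $2,-5$. In the orthogonal directions, with norms taken in the Kähler metric,
$$
L\widetilde P\simeq1-\tfrac32|\delta v|^2-\tfrac52|\delta b|^2+|\delta u|^2 ,
$$
so $\mathsf d=-3,-5,2,0$ for $v,b,u,\xi$ respectively.

The values of $m^2L^2$ are therefore $70$ and $-2$, a pair $(18,40)$ for each Kähler modulus, and a pair $(-2,0)$ for each complex structure modulus. This agrees with [6,10]. The axion with $m^2L^2=-2$ is the tachyon found in [1] at $8/9$ of the Breitenlohner-Freedman bound.
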